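\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Uniqueness of the Operatope Bootstrap\\ and the Removal of Holomorphic Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Feynman integrals of four-dimensional holomorphic theories satisfy quadratic relations, which have been observed to determine them in examples. We prove that, for all graphs and at all loop orders, the relations determine the integrals up to a gauge transformation once a single one-loop number is given. The proof uses an explicit map which removes the holomorphic directions. It identifies the solutions on $\mathbb{C}^H\times\mathbb{R}^T$ with the solutions on $\mathbb{R}^T$, modulo gauge transformations on both sides. This classifies the solutions for every $H$ and every $T\neq2$.
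\end{abstract}

\section{Introduction}

This paper concerns the universal Feynman integrals $\calI_\Gamma[\lambda;z]$ of four-dimensional holomorphic theories, introduced by Budzik, Gaiotto, Kulp, Wu and Yu \cite{BGKWY}. They are power series in momenta $\lambda_v$ and shifts $z_e$, attached to the vertices and edges of a Laman graph $\Gamma$, and they supply the coefficients of the BRST differential and of the higher brackets. The main result of \cite{BGKWY} is a system of quadratic relations among these integrals, derived from an integration region called the Operatope. The relations were extended in \cite{GKW} to theories with $H$ holomorphic and $T$ topological directions. Finiteness of the integrals was proved in \cite{Wang,WW}.

In \cite{BGKWY} the relations were solved for three graphs, at low orders in $z$. It was suggested there that they determine the answer in general, and that other propagators lead to equivalent solutions. The strongest result we know in this direction is due to Gui, Wang and Williams \cite{GWW}: the $L_\infty$ relations of their Jouanolou model fix the integral of any graph built by gluing triangles along edges. Further infinite families have been evaluated by electrical network methods \cite{LLC}. These results treat special classes of graphs and do not describe the solutions of the full system.

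Our main result describes those solutions. In four dimensions, \emph{two solutions whose triangles agree at $z=0$ are related by a gauge transformation, to all loop orders}. Gauge transformations here are the finite form of the operator redefinitions in Appendix B of \cite{BGKWY}. The statement is a special case of a bijection
\begin{equation}\label{eq:intro}
\boxed{\ \frac{\{\text{solutions on }\mathbb{C}^H\times\mathbb{R}^T\}}{\text{gauge}}\ \cong\ \frac{\{\text{solutions on }\mathbb{R}^T\}}{\text{gauge}}\ }\,,
\end{equation}
whose terms are defined in Section \ref{sec:defs}. The right-hand side involves no momenta and is governed by Kontsevich's graph complex \cite{K97,Wil}. The following points are worth stressing:
\begin{itemize}
\item We assume only the graph symmetries, the shift symmetry and the scaling weight. No propagator is specified, and rotation invariance is optional.
\item The bijection is induced by a finite formula, which subdivides edges and differentiates the momenta at the new vertices. It respects the nesting of graphs exactly.
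\item For $T=0$ there is one parameter, at one loop, and the bootstrap is never obstructed. For $T=1$ there is one parameter, at two loops. For $T\geq3$ there is none, unless $T$ is divisible by four. We reduce $T=2$ to the case $H=0$, but do not solve that case.
\item The uniqueness is up to gauge, and gauge transformations may pass through solutions that do not vanish on non-Laman graphs. We prove that an individual integral is fixed exactly only for the graphs considered in \cite{GWW}.
\end{itemize}

Several of our tools come from the study of graph complexes. The calculation in Section \ref{sec:subdiv} is an instance of Pirashvili's higher Hochschild homology \cite{Pir}, and the idea of applying it to the trivalent core of a decorated graph comes from hairy graph homology \cite{CKV,TW}. Our map resembles the spanning tree map of \v{Z}ivkovi\'c \cite{Ziv}, which compares directed and ordinary graph complexes in neighbouring dimensions. What we add is the map for graphs carrying momenta, its compatibility with nesting, and the resulting classification.

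\subsection{Structure of the Paper}
Section \ref{sec:defs} writes the quadratic relations as a Maurer--Cartan equation and defines gauge transformations. Section \ref{sec:reduction} constructs the reduction map and proves \eqref{eq:intro}. Section \ref{sec:4d} applies it to the four-dimensional bootstrap. Section \ref{sec:other} treats theories with topological directions. Appendix \ref{app:oneloop} contains the one-loop part of the proof.

\section{Definitions and Properties of Graph Weights}\label{sec:defs}

In this section we keep the symmetries of the Feynman integrals and forget how they were computed. The collections of power series with these symmetries form a Lie algebra, in which the quadratic relations become a single equation.

\subsection{Basic Definitions}
Fix integers $H,T\geq0$ and a field $K$ of characteristic zero. Put $n=H+T$ and $V=K^H$. Graphs are connected and, unless we say otherwise, have at least one edge. They may have multiple edges and tadpoles (edges from a vertex to itself). Reversing a tadpole counts as an automorphism. We write $\Gamma_0$ and $\Gamma_1$ for the sets of vertices and edges, $L$ for the number of loops, and $\sH$ for homology and cohomology.

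Direct each edge from $e(0)$ to $e(1)$ and give it a momentum $y_e$ with $H$ components, which changes sign if the direction is reversed. The vertex momenta are
\begin{equation}\label{eq:vertex}
\lambda_v=\sum_{e(0)=v}y_e-\sum_{e(1)=v}y_e\,.
\end{equation}
Let $R_\Gamma$ be the ring of polynomials in the $y_e$, and let $A_\Gamma$ be the subring generated by the $\lambda_v$. The only relation among the $\lambda_v$ is $\sum_v\lambda_v=0$. Given a spanning tree, $R_\Gamma$ is the polynomial ring over $A_\Gamma$ in the momenta of the other $L$ edges.

An \emph{orientation} $o$ of $\Gamma$ is an orientation of the vector space
\begin{equation}\label{eq:W}
\mathbb{R}^{\Gamma_1}\oplus\sH_1(\Gamma,\mathbb{R})^{\oplus n}\,.
\end{equation}
We write it as a product of anticommuting symbols: one $dt_e$ for each edge, and one $\theta^i_a$ for the $a$-th basis cycle in the $i$-th copy of $\sH_1$. For even $n$ the $\theta$'s pair up canonically, and an orientation is an ordering of the edges up to even permutations. The \emph{degree} of a graph is
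\begin{equation}
\deg\Gamma=|\Gamma_1|-nL\,.
\end{equation}
It has the same parity as the number of symbols in $o$.

A \emph{weight} $\phi$ assigns to every oriented graph an $A_\Gamma$-linear map
\begin{equation}
\phi_{\Gamma,o}:R_\Gamma\to A_\Gamma
\end{equation}
which raises polynomial degree by $HL$. We require it to be invariant under isomorphisms of oriented graphs and to change sign with $o$. A weight has degree $j$ if it is supported on graphs of degree $j$.

A weight is an algebraic substitute for integration over loop momenta. It is determined by the generating function
\begin{equation}
\phi_\Gamma[\lambda;z]=\phi_\Gamma\big(e^{-\sum_e y_e\cdot z_e}\big)\,.
\end{equation}
Linearity over $A_\Gamma$ is the shift symmetry of \cite[Section 2.8]{BGKWY}. The condition on degrees says that $\phi_\Gamma[\lambda;z]$ has scaling weight $HL$, when $\lambda$ and $z$ have scaling weights $1$ and $-1$.

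\subsection{Nesting Two Weights}
Let $S$ be a proper connected subgraph of $\Gamma$, not necessarily induced, and let $\Gamma/S$ be the graph obtained by collapsing it to a vertex. The space \eqref{eq:W} for $S$ is a subspace of the one for $\Gamma$, and the quotient is the one for $\Gamma/S$. We can therefore factor an orientation as $o=o'o''$.

Given weights $\phi$ and $\psi$, we act on a polynomial in two steps. First apply $\phi_{S,o'}$ to the momenta inside $S$, holding the outer momenta $y_\ell$ fixed. Using \eqref{eq:vertex}, write the result uniquely as a polynomial in the $y_\ell$ and in the $\lambda_v$ for all but one vertex of $S$. Then apply $\psi_{\Gamma/S,o''}$ to the $y_\ell$, holding those $\lambda_v$ fixed. The choice of omitted vertex does not matter, because $\psi$ is linear over the total momentum of $S$. The sum over $S$ defines a weight $\phi\circ\psi$, with generating function
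\begin{equation}\label{eq:circ}
(\phi\circ\psi)_\Gamma=\sum_S\phi_{S}[\lambda_v+\p_v;z_e]\ \psi_{\Gamma/S}[\lambda_p;z_\ell]\,,\qquad
\p_v=\sum_{\ell(0)=v}\p_{z_\ell}-\sum_{\ell(1)=v}\p_{z_\ell}\,.
\end{equation}
Here $p$ and $\ell$ run over the vertices and edges of $\Gamma/S$. Degrees and loop numbers add under this product.

The terms of $\phi\circ(\psi\circ\chi)$ involve two subgraphs, which are either nested or have no vertex in common. The nested terms make up $(\phi\circ\psi)\circ\chi$. In the others, $\phi$ and $\psi$ act on separate variables, so their sum is graded symmetric in $\phi$ and $\psi$. This is the pre-Lie identity, and it implies the graded Jacobi identity for
\begin{equation}
[\phi,\psi]=\phi\circ\psi-(-1)^{\deg\phi\deg\psi}\,\psi\circ\phi\,.
\end{equation}

\subsection{Solutions and Gauge Transformations}
Let $\sm$ be the weight supported on the segment, where it is the identity map in the orientation $dt_e$. Its generating function is $e^{-\lambda_1\cdot z_{12}}$. It satisfies $\sm\circ\sm=0$, since the two terms on the path with two edges cancel.

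Call a graph \emph{leafless} if every vertex has valence at least two, and let $\fg^{H,T}$ be the graded space of weights supported on leafless graphs. If $S$ and $\Gamma/S$ are leafless then so is $\Gamma$, so $\fg^{H,T}$ is closed under nesting. It is also preserved by $\delta=[\sm,\,\cdot\,]$. Indeed, a graph with a leaf can only contribute by contracting the leaf edge in $\sm\circ\phi$ or by deleting it in $\phi\circ\sm$, and these two terms cancel. On leafless graphs,
\begin{equation}\label{eq:delta}
(\delta\phi)_{\Gamma,o}=\sum_{e\text{ not a tadpole}}\phi_{\Gamma/e,o'}\,,\qquad o=dt_e\,o'\,,
\end{equation}
where the merged vertex has momentum $\lambda_{e(0)}+\lambda_{e(1)}$.

Thus $\fg^{H,T}$ is a differential graded (dg) Lie algebra, and it is the product of its parts with $L\geq1$ loops. For $H=0$ a weight is a number for each oriented graph, and $\fg^{0,T}$ is Kontsevich's graph complex in the version that allows tadpoles and bivalent vertices \cite{Wil}.

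A \emph{solution} on $\mathbb{C}^H\times\mathbb{R}^T$ is a weight $\calI=\sm+\mu$, with $\mu\in\fg^{H,T}$ of degree one, such that
\begin{equation}\label{eq:MC}
\calI\circ\calI=\delta\mu+\tfrac12[\mu,\mu]=0\,.
\end{equation}
A \emph{gauge transformation} is a map
\begin{equation}\label{eq:gauge}
\calI\mapsto e^{\ad J}\calI=\calI+(J\circ\calI-\calI\circ J)+\cdots\,,
\end{equation}
with $J\in\fg^{H,T}$ of degree zero. The series is finite at each loop order.\footnote{Appendix B of \cite{BGKWY} argues that a change of propagator acts on the integrals in this way, and interprets $J$ as a redefinition of operators. We use this only as motivation.}

\subsection{Comparison with the Operatope Relations}
Take $H=2$ and $T=0$. A graph is \emph{sparse} if any $k\geq2$ of its vertices span at most $2k-3$ edges. Laman graphs are the sparse graphs of degree one, which means $|\Gamma_1|=2|\Gamma_0|-3$. Sliding graphs are the sparse graphs of degree two. We extend a collection $\calI_\Gamma$ labelled by Laman graphs by zero to all other graphs.

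A term of $(\calI\circ\calI)_\Gamma$ can then be non-zero only if $S$ and $\Gamma/S$ are both Laman. In that case $S$ is induced, since $\Gamma/S$ has no tadpole. Moreover $\Gamma$ is a sliding graph: a set with $a\geq1$ vertices in $S$ and $b\geq1$ outside spans at most $(2a-2)+(2b-1)$ edges, and the cases $a=0$ or $b=0$ are immediate. By \eqref{eq:circ}, equation \eqref{eq:MC} is therefore exactly the system of \cite[Section 3.2]{BGKWY}. In particular the Feynman integrals form a solution. The generators $J$ live on graphs with one more edge than a Laman graph on the same vertices.

\section{Removing the Holomorphic Directions}\label{sec:reduction}

We now construct a map $\pi:\fg^{H,T}\to\fg^{0,T}$. It trades each of the $HL$ powers of momentum in $\phi_\Gamma[\lambda;0]$ for a bivalent vertex which runs around a loop. We first show that $\pi$ respects $\delta$ and $\circ$, and then that it is an isomorphism on cohomology.

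\subsection{The Reduction Map}
Let $G$ be a leafless graph with $L$ loops. Let $o$ be an orientation of $G$ for $n=T$, with the copies of $\sH_1$ numbered $H+1,\dots,H+T$. Choose a basis $c_1,\dots,c_L$ of $\sH_1(G,\mathbb{Z})$, and let $c_a(e)$ be the coefficient of the directed edge $e$ in $c_a$.

Take $HL$ \emph{markers} $w=(i,a)$, with $1\leq i\leq H$ and $1\leq a\leq L$. A \emph{placement} $P$ puts each marker on an edge of $G$ and orders the markers along each edge. Turning the markers into bivalent vertices gives a graph $G_P$. If $w=(i,a)$ lies on the edge $e$ of $G$, we set
\begin{equation}
c(w)=c_a(e)\,,\qquad
D_w=\frac{\p}{\p\lambda^i_w}-\frac12\frac{\p}{\p\lambda^i_{e(0)}}-\frac12\frac{\p}{\p\lambda^i_{e(1)}}\,.
\end{equation}
The coefficients of $D_w$ add up to zero, so it is well defined on $A_{G_P}$.

To orient $G_P$, think of its edges as having lengths. Let $t_e$ be the total length of the original edge $e$, and let $s_w$ be the distance along it from $e(0)$ to $w$. These are linear coordinates on the space of edge lengths of $G_P$. We put
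\begin{equation}
o_P=o\prod_{w=(i,a)}ds_w\,\theta^i_a\,.
\end{equation}
Each factor in the product is even, so their order is irrelevant. The reduction map is
\begin{equation}\label{eq:pi}
\boxed{\ (\pi\phi)_{G,o}=\sum_P\Big[\prod_w c(w)\,D_w\Big]\,\phi_{G_P,o_P}[\lambda;0]\ }\,.
\end{equation}
The right-hand side is a number, because $\phi_{G_P}[\lambda;0]$ has polynomial degree $HL$. The map preserves loop number and degree, since $G_P$ has $HL$ more edges than $G$.

The definition does not depend on our choices. Reversing an edge changes the signs of both $c(w)$ and $ds_w$ for each marker on it, the latter modulo $dt_e$. Next fix $i$, and hold the $\theta$'s fixed. The sum is multilinear in the $L$ cycles used for the markers $(i,a)$. It is also alternating, because exchanging two cycles amounts to relabelling two markers, which reverses $\prod ds_w$. A change of basis therefore multiplies the sum by a determinant $\pm1$. The product $\theta^i_1\cdots\theta^i_L$ changes by the same sign. It follows that $\pi\phi$ is invariant under isomorphisms and belongs to $\fg^{0,T}$.

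\subsection{Contracting an Edge}\label{sec:chain}
Expand $(\pi\delta\phi)_G$ as a sum over a placement $P$ and an edge of $G_P$ to be contracted. If that edge has length $\tau$, the sign of the term is read off from $o_P=d\tau\,o'$. There are three cases.
\begin{enumerate}
\item The edge joins two markers $w$ and $w'$. Exchanging their order gives another placement, with the same contracted graph and the same operator acting on its weight. The two lengths are $\pm(s_{w'}-s_w)$, so the two terms cancel.

\item The edge joins a marker $w=(i,a)$ to a vertex of $G$. Fix the placement $Q$ of the other markers, so that the contracted graph is $G_Q$. Then $w$ was first or last on some edge $e$. If it was first, then $\tau=s_w$, and $D_w$ acts on the weight of $G_Q$ as $\frac12(\p/\p\lambda^i_{e(0)}-\p/\p\lambda^i_{e(1)})$. If it was last, then $\tau=t_e-s_w$, and $D_w$ acts as minus this operator. The two signs compensate, and the sum over $e$ contains the factor
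\begin{equation}
\sum_e c_a(e)\Big(\frac{\p}{\p\lambda^i_{e(0)}}-\frac{\p}{\p\lambda^i_{e(1)}}\Big)\,.
\end{equation}
This vanishes because $c_a$ is a cycle.

\item The edge is an edge $e$ of $G$ which carries no marker and is not a tadpole. Then $P$ is a placement on $G/e$, and each placement on $G/e$ arises once. The cycles, operators and orientations correspond, so these terms add up to $(\delta\pi\phi)_G$.
\end{enumerate}
Hence $\pi\delta=\delta\pi$.

\subsection{Collapsing a Subgraph}
Expand $\pi(\phi\circ\psi)_G$ as a sum over a placement $P$ and a subgraph $S$ of $G_P$. Since $\phi$ vanishes on graphs with leaves, $S$ is the subdivision of a leafless subgraph $\gamma$ of $G$. For fixed $\gamma$, the sum over $P$ is independent of the basis of cycles, by the argument given above. We choose the basis so that $c_1,\dots,c_{L'}$ is a basis for $\gamma$. The remaining cycles then give a basis for $G/\gamma$, and the $HL'$ markers with $a\leq L'$ must lie on $\gamma$.

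Use momentum conservation to eliminate the momentum of one vertex of $\gamma$. The operator $D_w$ of a marker on $\gamma$ then involves only momenta that are held fixed when $\psi_{G_P/S}$ is applied. It passes through $\psi$ and acts on the polynomial $\phi_S(1)$, which has degree $HL'$. The markers with $a\leq L'$ reduce this polynomial to a number. In particular, the shifts $\p_v$ in \eqref{eq:circ} drop out. Any further marker on $\gamma$ would give zero.

The placements that contribute are thus pairs of placements, one on $\gamma$ and one on $G/\gamma$. The remaining operators act on $\psi_{G_P/S}(1)$ as the operators of the second placement. The orientations factor without a sign, because each $ds_w\theta^i_a$ is even. We obtain
\begin{equation}\label{eq:prelie}
\pi(\phi\circ\psi)=\pi\phi\circ\pi\psi\,.
\end{equation}

\subsection{Subdivisions of a Fixed Graph}\label{sec:subdiv}
Let $G$ be any connected graph, possibly a single vertex. For a vector $r=(r_e)$ of non-negative integers, let $G_r$ be the graph with $r_e$ new vertices on each edge $e$. Writing $A^d$ for polynomials of degree $d$, define
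\begin{equation}
\calC^d(G)=\bigoplus_r A^d_{G_r}\,,
\end{equation}
graded by $\sum_e r_e$. Its differential consists of those terms of \eqref{eq:delta} which contract a piece of a subdivided edge. If the pieces of $e$ are numbered $j=0,\dots,r_e$, their signs alternate with $j$.

The vertex sets $X_r$ of the graphs $G_r$ form a multi-simplicial set, with one simplicial direction for each edge. The face maps contract a piece, and the degeneracy maps insert a vertex. For a single edge, $X_r=\{0,\dots,r+1\}$ is the standard simplicial interval. In general, the diagonal of $X$ is the simplicial set with one vertex for each vertex of $G$ and one non-degenerate $1$-simplex for each edge. Its realization is $G$.

Choose a vertex $v_0$ of $G$ as base point and eliminate $\lambda_{v_0}$. The linear polynomials in $A_{G_r}$ are then the $V$-valued functions on $X_r$ which vanish at $v_0$. The rule that adds momenta under a contraction is the pull-back of functions. Consequently
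\begin{equation}
A^d_{G_r}=\Big(V^{\otimes d}\otimes\widetilde{\mathrm{Fun}}\big(X_r^{\wedge d}\big)\Big)^{S_d}\,,
\end{equation}
where $X_r^{\wedge d}$ is the smash power and $\widetilde{\mathrm{Fun}}$ denotes functions vanishing at the base point. Up to rescaling its summands by signs, $\calC^d(G)$ is the total complex of this multi-cosimplicial vector space.

By the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{Weibel}, the total complex is naturally quasi-isomorphic to the complex of the diagonal. The diagonal computes the reduced cohomology of $G^{\wedge d}$. By the K\"unneth formula this is $\sH^1(G)^{\otimes d}$ in degree $d$, and $S_d$ acts by permutations times their signs. Taking invariants, we find
\begin{equation}\label{eq:subdiv}
\sH^j\big(\calC^d(G)\big)=\begin{cases}\Lambda^d\big(V\otimes\sH^1(G)\big)&j=d\,,\\[2pt] 0&j\neq d\,.\end{cases}
\end{equation}
The space $V\otimes\sH^1(G)$ has dimension $HL$. So $\calC^d(G)$ is acyclic for $d>HL$, and has one-dimensional cohomology for $d=HL$. The scaling weight of the Feynman integrals sits exactly at this threshold.

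\subsection{Comparing the Cohomologies}\label{sec:compare}
Fix $L$. Let $F^k$ be the subcomplex of weights whose generating functions vanish to order $k$ at $z=0$. Equivalently, they kill all polynomials of degree less than $k$. The restriction of such a weight to degree $k$ also kills multiples of the $\lambda_v$. Since $R_\Gamma$ is a polynomial ring over $A_\Gamma$, the component of $F^k/F^{k+1}$ on $\Gamma$ takes values in
\begin{equation}\label{eq:gr}
\Hom\Big(\Sym^k\big(V\otimes\sH^1(\Gamma)\big),\,A_\Gamma^{HL+k}\Big)\,,
\end{equation}
subject only to invariance under automorphisms. Contractions identify the spaces $\sH^1(\Gamma)$, and $\delta$ acts on \eqref{eq:gr} by adding momenta. The map $\pi$ factors through $F^0/F^1$. We will show that
\begin{enumerate}
\item[(a)] $F^k/F^{k+1}$ is acyclic for $k\geq1$;
\item[(b)] $\pi$ is a quasi-isomorphism on $F^0/F^1$.
\end{enumerate}
By (a), a primitive for any cocycle in $F^1$ can be built order by order in $z$. Thus $F^1$ is acyclic, and (b) shows that $\pi$ is a quasi-isomorphism. We prove (a) and (b) here for $L\geq2$, and in Appendix \ref{app:oneloop} for $L=1$.

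A leafless graph with $L\geq2$ is a subdivision of a unique \emph{core} $C$, whose vertices are at least trivalent. The core has at most $2L-2$ vertices. Contracting an edge with a bivalent endpoint preserves the core, and any other contraction lowers the number of core vertices. Filtering by this number gives a finite filtration, which $\pi$ preserves. The graded pieces of $F^k/F^{k+1}$ are sums, over cores $C$, of the $\mathrm{Aut}(C)$-invariants in
\begin{equation}\label{eq:piece}
\Hom\Big(\Sym^k\big(V\otimes\sH^1(C)\big),\,\calC^{HL+k}(C)\Big)\,,
\end{equation}
twisted by the orientation of $C$. Taking invariants under a finite group is exact. So \eqref{eq:subdiv} proves (a).

For (b), formula \eqref{eq:pi} defines an equivariant map $\calC^{HL}(C)\to\calC^0(C)$, with the appropriate orientation twists. It is a chain map by the argument of Section \ref{sec:chain}. Both complexes have one-dimensional cohomology, and a cocycle in the target is non-trivial if it is non-zero on the unsubdivided graph $C$. It suffices to find one cocycle whose image has this property.

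Choose a spanning tree of $C$, let $e_1,\dots,e_L$ be the other edges, and let $c_a$ be the corresponding fundamental cycles. Consider the subdivision with $H$ new vertices on each $e_a$ and none on the tree. Call their momenta $\lambda_{a,1},\dots,\lambda_{a,H}$, and define
\begin{equation}
u=\prod_{a=1}^L\det(\lambda_{a,1},\dots,\lambda_{a,H})
\end{equation}
on this subdivision, with $u=0$ on all others. If we add a vertex on a tree edge, the two terms of $\delta u$ cancel, because $u$ does not involve the core momenta. If we add a vertex on $e_a$, the $H+2$ terms cancel in pairs after the determinant is expanded by multilinearity. Hence $u$ is a cocycle.

Since $c_a(e_b)=\delta_{ab}$, a placement contributes to $(\pi u)_C$ only if all the markers $(i,a)$ lie on $e_a$. Permuting them changes the orientation and the derivative of the determinant by the same sign. Therefore $(\pi u)_C=\pm(H!)^L\neq0$. The map is a quasi-isomorphism before taking invariants, and so also afterwards. This proves (b).

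\subsection{Tadpoles and Rotations}\label{sec:refine}
For $H\geq1$, tadpoles can be dispensed with. The weights that vanish on all graphs with tadpoles form a dg Lie subalgebra, and we claim that it has the same cohomology. At one loop there is nothing to prove: the one-vertex graph has $A_\Gamma=K$, so its weight vanishes.

For a set $B$ of tadpoles of $G$, let $\calC^d(G;B)\subset\calC^d(G)$ be the subcomplex with $r_e\geq1$ for all $e\in B$. For another tadpole $e$ there is an exact sequence
\begin{equation}
0\to\calC^d(G;B\cup\{e\})\to\calC^d(G;B)\to\calC^d(G\setminus e;B)\to0\,.
\end{equation}
We show by induction on $|B|$ that $\calC^d(G;B)\subset\calC^d(G)$ is a quasi-isomorphism whenever $d>H(L-1)$. By the inductive hypothesis, the last complex in the sequence has the cohomology of $\calC^d(G\setminus e)$. This vanishes by \eqref{eq:subdiv}, which completes the step. As $d\geq HL$ in \eqref{eq:piece}, the two filtrations of Section \ref{sec:compare} give the claim.

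We may also impose rotation invariance. For fixed $a$, the sum \eqref{eq:pi} is multilinear and alternating in the $H$ directions of differentiation assigned to the markers $(i,a)$, again by relabelling. Hence $\pi$ is invariant under $SL(V)$. For $K=\mathbb{C}$, averaging over $SU(H)$ commutes with $\delta$ and does not change $\pi\phi$. The $SU(H)$-invariant weights therefore have the same cohomology as well, with or without tadpoles.

\subsection{A Bijection of Solutions}
We have now established the following statement. \emph{For all $H,T\geq0$, the map \eqref{eq:pi} is a morphism of dg Lie algebras, and at every loop order it induces an isomorphism}
\begin{equation}\label{eq:qiso}
\boxed{\ \sH^\bullet\big(\fg^{H,T}\big)\ \cong\ \sH^\bullet\big(\fg^{0,T}\big)\ }\,.
\end{equation}

To pass to solutions we use the filtered Goldman--Millson theorem \cite[Theorem 1.1]{DR}. It concerns dg Lie algebras in characteristic zero which are complete for a filtration $\fg=\fg_{\geq1}\supset\fg_{\geq2}\supset\cdots$ with $[\fg_{\geq a},\fg_{\geq b}]\subset\fg_{\geq a+b}$. A filtered morphism which is a quasi-isomorphism on each $\fg_{\geq a}$ induces a bijection on gauge classes of Maurer--Cartan elements. The filtration by loop number satisfies these hypotheses.

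\emph{The map $\sm+\mu\mapsto\sm+\pi\mu$ therefore induces the bijection \eqref{eq:intro}. For $H\geq1$, the same holds if solutions and gauge transformations are both required to be free of tadpoles, or $SU(H)$-invariant, or both.}

\section{The Bootstrap in Four Dimensions}\label{sec:4d}

We now set $T=0$. The degree of a graph in $\fg^{0,0}$ is its number of edges, so there is nothing in degree zero or below. Degree one is spanned by the graph with one vertex and one tadpole. The leafless graphs with two edges are the double edge and the figure eight. Both have an automorphism exchanging the edges, so degree two vanishes. By \eqref{eq:qiso},
\begin{equation}\label{eq:T0}
\sH^{0}(\fg^{H,0})=0\,,\qquad\sH^1(\fg^{H,0})=K\,,\qquad\sH^2(\fg^{H,0})=0\,,
\end{equation}
and the class in degree one occurs at one loop.

\subsection{The Triangle: The Only Parameter}
Let $\kappa$ be the value of $\pi\mu$ on the one-tadpole graph. For $H=2$, the two placements on that graph both give a triangle. The triangle weight at $z=0$ is a quadratic polynomial which is antisymmetric under permutations of the vertices. It must be a multiple of $\lambda_2\wedge\lambda_3$. The two placements contribute equally, and with a suitable fixed orientation of the tadpole graph we find
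\begin{equation}
\calI_\triangle[\lambda;0]=\frac{\kappa}{2}\,\lambda_2\wedge\lambda_3\,.
\end{equation}
The Feynman integrals have $\kappa=1$ \cite[Section 4.3]{BGKWY}.

\subsection{Higher Loops: Uniqueness and Existence}
The solutions in $\fg^{0,0}$ are the multiples of the one-tadpole graph, and there are no gauge transformations. By \eqref{eq:intro}, \emph{the solutions on $\mathbb{C}^H$ are classified up to gauge by $\kappa$, and every value of $\kappa$ occurs.} In particular, for any two solutions of the four-dimensional quadratic relations,
\begin{equation}\label{eq:main4d}
\boxed{\ \calI'_\triangle[\lambda;0]=\calI_\triangle[\lambda;0]\quad\Longleftrightarrow\quad\calI'=e^{\ad J}\,\calI\ \text{ for some }J\ }\,.
\end{equation}
If both solutions are supported on Laman graphs, $J$ can be taken free of tadpoles. If both are $SU(2)$-invariant, $J$ can be taken invariant too.

The reason can be seen by counting vertices. According to \eqref{eq:subdiv}, a cohomology class at $L$ loops needs $2L$ subdividing vertices and at least one more. A Laman graph has only $L+2$ vertices, which is enough only when $L=1$.

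The bootstrap also cannot get stuck. Suppose that \eqref{eq:MC} holds through $L$ loops. By the Jacobi identity, the part of $\calI\circ\calI$ with $L+1$ loops is $\delta$-closed. It is exact by \eqref{eq:T0}, so it can be cancelled by a correction to $\mu$ at $L+1$ loops. The correction may involve non-Laman graphs. All of this works over $\mathbb{Q}$, so the Feynman integrals are gauge equivalent to a solution with rational coefficients.\footnote{An explicit algebraic construction of higher residues, in a different model, is given in \cite{FGY}.}

Gauge transformations do act non-trivially. On the double edge, with both edges directed away from vertex $1$ and with shifts $z$ and $z'$, take
\begin{equation}
J=q(\lambda_1)\big(e^{-\lambda_1\cdot z}-e^{-\lambda_1\cdot z'}\big)\,,
\end{equation}
where $q\neq0$ is a quadratic form. There are no one-loop weights of degree $-1$, so $\sH^0=0$ implies $\delta J\neq0$. This transformation changes the triangle while preserving $\kappa$.

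\subsection{Glued Triangles: No Gauge Freedom}
A \emph{2-tree} is a graph built from a segment by repeatedly joining a new vertex to both ends of an existing edge. The construction can be started from any of its edges. The 2-trees are exactly the Laman graphs with no $K_4$ minor \cite[Section 7.3]{Diestel}, and they include the three graphs bootstrapped in \cite{BGKWY}.

We show that \emph{two $SU(2)$-invariant solutions supported on Laman graphs, with the same $\kappa$, agree on every 2-tree to all orders in $z$.} This is a variant of the theorem of \cite{GWW}. Their relations hold on the whole Jouanolou complex, while we use only \eqref{eq:MC}.

Let $f$ be the difference of the two solutions. At one loop $f=\delta J$, with $J$ an invariant weight on the double edge. By \eqref{eq:gr}, the leading term of $J$ is an equivariant map from $\Sym^k\mathbb{C}^2$ to $\Sym^{k+2}\mathbb{C}^2$. It vanishes, so $J=0$.

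Now let $\Gamma$ be a 2-tree with $L\geq2$ loops, and assume agreement on 2-trees with fewer loops. Consider an $L$-loop sliding graph with no $K_4$ minor. In its relation, any term in which both factors have loops involves only smaller 2-trees. Hence $\delta f=0$ on that graph. An edge lying in a triangle does not contribute to $\delta f$, since its contraction has a double edge and is not Laman.

Suppose that $f_\Gamma\neq0$, and let $\Phi$ be its leading term \eqref{eq:gr}, of order $k$ in $z$. Call an edge of $\Gamma$ \emph{bare} if it lies in exactly one triangle. Each triangle has at most two bare edges, and gives a sliding graph with no $K_4$ minor as follows.
\begin{enumerate}
\item If it has no bare edge, then $\Gamma$ is this triangle with 2-trees glued along all three sides. Split one corner to make a square, with the 2-trees glued along three of its sides. Only the new edge contributes, and $\Phi=0$. So this case does not occur.

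\item If it has one bare edge $ab$, subdivide that edge. Only its two halves contribute. The relation says that $\Phi$ depends on $\lambda_a$ and $\lambda_b$ only through their sum.

\item If it has two bare edges, they meet at a bivalent vertex, which we call an \emph{ear}. Let its neighbours be $a$ and $b$, and subdivide one of the bare edges. Three edges contribute. Displaying the momenta at $a$, the ear and $b$, we get
\begin{equation}\label{eq:ear}
\Phi(\lambda_a+\nu',\nu,\lambda_b)-\Phi(\lambda_a,\nu'+\nu,\lambda_b)+\Phi(\lambda_a,\nu',\nu+\lambda_b)=0\,.
\end{equation}
\end{enumerate}

Build $\Gamma$ starting from a non-bare edge, and give its two ends different colours. Each new vertex is attached to a non-bare edge, so it is either an ear or has exactly one bare edge to an earlier vertex. In the second case, give it the colour of that earlier vertex. By induction, every non-bare edge joins vertices of different colours. Each ear therefore has one neighbour of each colour.

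By the second relation, $\Phi$ depends only on the total momentum of each colour and on the ear momenta $\nu_1,\dots,\nu_h$, where $h\leq L$. Eliminate the total momentum of the first colour, and call that of the second $\rho$. Setting $\nu=\nu'=0$ in \eqref{eq:ear} shows that $\Phi$ vanishes whenever some $\nu_j=0$. Differentiating \eqref{eq:ear} at $\nu'=0$ gives
\begin{equation}
(\p_{\nu_j}\Phi)(\nu_j;\rho)=(\p_{\nu_j}\Phi)(0;\rho+\nu_j)\,.
\end{equation}
Applying this to each ear in turn, we find polynomials $\Psi$ in a single momentum such that
\begin{equation}
\frac{\p^h\Phi}{\p\nu_1^{i_1}\cdots\p\nu_h^{i_h}}=\Psi_{i_1\cdots i_h}(\rho+\nu_1+\dots+\nu_h)\,.
\end{equation}
They determine $\Phi$, by the vanishing just noted.

The $\Psi$'s have degree $2L+k-h\geq1$. Equality of mixed partial derivatives in $\nu_j$ shows that $\p_i\Psi_{i_1\cdots i_h}$ is symmetric under exchanging $i$ with any $i_j$. The tensor of coefficients of $\Psi$ is therefore totally symmetric in its $2L+k$ indices. So $\Phi$ takes values in a representation of spin $L+k/2$. Its source in \eqref{eq:gr} contains only spins up to $k/2$. Hence $\Phi=0$, a contradiction, and the induction is complete.

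\section{Theories with Topological Directions}\label{sec:other}

For $T>0$ it remains to solve the equations in $\fg^{0,T}$. There the degree of a graph is $|G_0|-1-(T-1)L$.

\subsection{One Topological Direction}
For $T=1$, reversing a tadpole reverses the orientation, so all graphs with tadpoles have zero weight. Degree zero consists of one-vertex graphs and therefore vanishes. Degree one consists of two vertices joined by several edges. Exchanging the vertices acts by $-1$ on $\sH_1$, so the number of edges must be odd. Let $\kappa_j$ be the weight of the graph with $2j+1$ edges, and put $\kappa=\kappa_1$.

For $j\geq2$, evaluate \eqref{eq:MC} on the triangle whose sides have multiplicities $1$, $2$ and $2j-1$. Only two terms survive, from collapsing the first side or the third. They give $\kappa_j=\pm\kappa_{j-1}\kappa$, with a universal sign. So there is at most one solution for each $\kappa$. The Moyal commutator provides a solution with $\kappa\neq0$ \cite[Section 4]{KWZ}, and multiplying its $2j$-loop part by the $j$-th power of a constant gives every value.

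\emph{The solutions on $\mathbb{C}^H\times\mathbb{R}$ are thus classified up to gauge by the two-loop number $\kappa$.} Moreover, every solution satisfies the identities $\kappa_j=\pm\kappa^j$.

In three dimensions, where $H=1$, these identities are very simple. Placements with two markers on the same edge cancel, and the others subdivide all edges but one. This gives the graph $B_{2j}$ made of $2j$ triangles sharing an edge. The $2j+1$ choices of unsubdivided edge contribute equally by symmetry. Let $a,b$ be the ends of the shared edge, and let $w$ run over the other vertices. Every solution, in every gauge, satisfies
\begin{equation}
\boxed{\ (2j+1)\prod_{w}\Big(\frac{\p}{\p\lambda_w}-\frac12\frac{\p}{\p\lambda_a}-\frac12\frac{\p}{\p\lambda_b}\Big)\,\calI_{B_{2j}}[\lambda;0]=\pm\kappa^j\ }\,.
\end{equation}
If $\kappa\neq0$, no gauge transformation can remove the corrections at any even loop order. If $\kappa=0$, all loop corrections can be removed.

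A two-loop graph with four vertices and five edges is also responsible for the obstruction to quantizing Poisson vertex algebras recently found by Khan \cite{Khan}. Our classification shows that the universal weights contain no further gauge-invariant parameter at higher loops.

\subsection{Two Topological Directions}
For $T=2$, Willwacher proved that $\sH^0(\fg^{0,2})$ is the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite[Theorem 1.1 and Proposition 3.4]{Wil}. Since $\pi$ preserves brackets,
\begin{equation}
\sH^0(\fg^{H,2})\cong\mathfrak{grt}_1
\end{equation}
as Lie algebras, for every $H$. The set of gauge classes of solutions is also independent of $H$. We do not determine it. It is a single point if $\sH^1(\fg^{0,2})=0$, which is a conjecture of Drinfeld and Kontsevich (see \cite{KWZ}).

\subsection{Three or More Topological Directions}
For $L\geq2$, Section \ref{sec:compare} with $H=0$ shows that cohomology occurs only in the degrees of cores. These are at most $(3-T)L-3$, and so are negative for $T\geq3$.

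At one loop, the polygon with $N$ edges has degree $N-T$. Rotations force $N$ to be odd, so $\delta$ vanishes on the one-loop part. A reflection multiplies the orientation by $(-1)^{(N-1)/2+T}$, which leaves $N\equiv2T+1$ modulo $4$. There is a class of degree one exactly when $T$ is divisible by four.

Since $\sH^2$ vanishes for $L\geq2$, any one-loop cocycle extends to a solution. Since $\sH^1$ vanishes there too, two solutions with the same one-loop class can be matched order by order by gauge transformations. \emph{For $T\geq3$, every solution is therefore gauge equivalent to $\sm$, unless $T$ is divisible by four. In that case the gauge classes are labelled by one number at one loop.}

The loop integrals built from the heat kernel are known to vanish for $T\geq2$ \cite{BG,WW}. The statement above applies to any other scheme whose weights satisfy \eqref{eq:MC}.

\appendix

\section{The One-Loop Comparison}\label{app:oneloop}

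We prove statements (a) and (b) of Section \ref{sec:compare} for $L=1$. The leafless one-loop graphs are the polygons $Q_N$ with $N\geq1$ vertices. We work with polygons equipped with a cyclic direction. Reversing the direction commutes with $\delta$ and $\pi$, and $\fg^{H,T}$ is recovered by taking invariants, so it suffices to prove (a) and (b) in this setting.

The vertex sets of the $Q_N$ form the standard cyclic set with realization $S^1$. Hence the spaces $A^d_{Q_N}$ form a cocyclic module, with $Q_N$ in degree $N-1$. A rotation by one step multiplies the orientation by $(-1)^{N-1}$, and \eqref{eq:delta} is the Hochschild differential. Thus $F^k/F^{k+1}$ is Connes' cyclic complex of this module for $d=H+k$, tensored with $(\Sym^kV)^*$.

The underlying Hochschild complex is $\calC^d(Q_1)$. By \eqref{eq:subdiv}, its cohomology is $\Lambda^dV$ in degree $d$. In characteristic zero we have Connes' exact sequence \cite[Chapter 2]{Loday},
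\begin{equation}
\cdots\to HH^j\to HC^{j-1}\to HC^{j+1}\to HH^{j+1}\to\cdots\,.
\end{equation}
It shows that the cyclic cohomology is $\Lambda^dV$ in degrees $d,d+2,\dots$, and zero otherwise. For $k\geq1$ this vanishes, which proves (a).

For $k=0$ there is one class on $Q_{H+1+2j}$ for each $j\geq0$. The target complex is spanned by the odd polygons $Q_{1+2j}$ and has zero differential. To prove (b), we need a cocycle in each of these degrees with non-zero image.

Direct and number the edges cyclically. On the simplex $\Delta=\{t_e\geq0,\ \sum_et_e=1\}$ define
\begin{equation}
\omega=\sum_{e<e'}dt_e\wedge dt_{e'}\,,\qquad\beta^i=-\sum_ey^i_e\,dt_e\,,
\end{equation}
where $y$ is any solution of \eqref{eq:vertex} for the given $\lambda$.\footnote{The form $\omega$ is the one used by Kontsevich in \cite{K92}. The forms $\beta^i$ are the differentials of the loop momentum in the Schwinger parameterization of \cite{BGKWY}.} Because $\sum_edt_e=0$, the form $\beta^i$ does not depend on the choice of $y$, and $\omega$ does not depend on where the numbering starts. Both forms are closed. On the face $t_e=0$ they restrict to the corresponding forms of the contracted polygon. By Stokes' theorem,
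\begin{equation}
u_j=\int_\Delta\omega^j\wedge\beta^1\wedge\dots\wedge\beta^H
\end{equation}
is a cyclic cocycle supported on $Q_{H+1+2j}$. Its coefficients are rational.

We evaluate $\pi u_j$ on $G=Q_{1+2j}$. Let the marker $w=(i,1)$ lie on the edge $e$. The variation of momenta described by $D_w$ is produced by a flow equal to $-\frac12$ on the part of $e$ before $w$ and $+\frac12$ on the part after it. Hence
\begin{equation}
D_w\beta^i=d\eta_w\,,\qquad\eta_w=s_w-\tfrac12t_e\,.
\end{equation}

The integrand for the placement $P$ is $\omega_{G_P}^j\wedge\prod_wd\eta_w$. Modulo the $d\eta_w$, the lengths of the pieces of a subdivided edge $e$ have differentials $\frac12dt_e,0,\dots,0,\frac12dt_e$. The terms of $\omega_{G_P}$ involving two pieces of the same edge therefore drop out, and we may replace $\omega_{G_P}$ by $\omega_G$.

The simplices of all the placements tile the space of lengths $t_e$ and marker positions, and the orientations $o_P$ are consistent across the tiles. Integrating each marker around the polygon gives $\sum_et_e=1$. Finally, eliminating one of the $t_e$ turns $\omega_G$ into $\sum_{e<e'}dt_e\wedge dt_{e'}$ in the other $2j$ variables, whose Pfaffian is $1$. We conclude that
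\begin{equation}
(\pi u_j)_G=\pm\int_\Delta\omega_G^j=\pm\frac{j!}{(2j)!}\neq0\,,
\end{equation}
which proves (b).

\begin{thebibliography}{99}
\bibitem{BGKWY} K.~Budzik, D.~Gaiotto, J.~Kulp, J.~Wu and M.~Yu, \emph{Feynman diagrams in four-dimensional holomorphic theories and the Operatope}, arXiv:2207.14321.
\bibitem{GKW} D.~Gaiotto, J.~Kulp and J.~Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.
\bibitem{Wang} M.~Wang, \emph{Feynman graph integrals on $\mathbb{C}^d$}, arXiv:2401.08113.
\bibitem{WW} M.~Wang and B.~R.~Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.
\bibitem{GWW} Z.~Gui, M.~Wang and B.~R.~Williams, \emph{Higher-dimensional chiral algebras in the Jouanolou model and free-field realization}, arXiv:2510.26608.
\bibitem{LLC} B.~Li, K.~Liu and C.-M.~Chang, \emph{Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring}, arXiv:2611.24160.
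\bibitem{K97} M.~Kontsevich, \emph{Formality conjecture}, in Deformation Theory and Symplectic Geometry, Kluwer (1997), 139.
\bibitem{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent.\ Math.\ \textbf{200} (2015) 671.
\bibitem{Pir} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{33} (2000) 151.
\bibitem{CKV} J.~Conant, M.~Kassabov and K.~Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$}, arXiv:1107.4839.
\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, arXiv:1603.08855.
\bibitem{Ziv} M.~\v{Z}ivkovi\'c, \emph{Multi-directed graph complexes and quasi-isomorphisms between them I: oriented graphs}, arXiv:1703.09605.
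\bibitem{Weibel} C.~Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press (1994).
\bibitem{DR} V.~A.~Dolgushev and C.~L.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, arXiv:1407.6735.
\bibitem{FGY} L.~O.~Felder, Z.~Gui and C.~A.~S.~Young, \emph{Higher chiral algebras in a polysimplicial model}, arXiv:2506.09728.
\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer (2017).
\bibitem{KWZ} A.~Khoroshkin, T.~Willwacher and M.~\v{Z}ivkovi\'c, \emph{Differentials on graph complexes}, arXiv:1411.2369.
\bibitem{Khan} A.~Z.~Khan, \emph{Failure of chiral formality}, arXiv:2612.36115.
\bibitem{BG} P.-H.~Balduf and D.~Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.
\bibitem{Loday} J.-L.~Loday, \emph{Cyclic Homology}, 2nd edition, Springer (1998).
\bibitem{K92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Commun.\ Math.\ Phys.\ \textbf{147} (1992) 1.
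\end{thebibliography}

\end{document}
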